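\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of Simon's theorem on NIP and stability in one variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show by one short argument, using only ordinary indiscernible sequences, that the independence property and the order property are each witnessed by a formula with parameters in two single variables.
\end{abstract}
\maketitle

By classical results of Shelah \cite{shelah}, NIP and stability can be tested on formulas $\phi(\bar x;y)$ with $y$ a single variable. Simon \cite{simon} proved that $\bar x$ may be taken to be a single variable as well, provided that parameters are allowed. He treats the two properties separately. For NIP he uses indiscernibles indexed by the random ordered bipartite graph, whose existence rests on the Ne\v{s}et\v{r}il--R\"odl theorem (see \cite{scow}). The proof below covers both properties at once and needs nothing beyond compactness and Ramsey's theorem.

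\begin{thm*}[Simon]
A first order theory $T$ is NIP (resp.\ stable) if and only if no formula $\phi(x;y)$, with $x$ and $y$ single variables and with parameters in a model of $T$, has the independence property (resp.\ the order property).
\end{thm*}

We pass to a completion of $T$ and work in a monster model. The one tool we use is the usual extraction of indiscernibles \cite[Lemma 7.1.1]{tz}: given an infinite sequence of tuples, a set $A$ and a linear order $I$, there is an $A$-indiscernible sequence indexed by $I$ whose increasing tuples satisfy every formula over $A$ that holds of all increasing tuples of the given sequence.

Let $P$ be either the independence property (IP) or the order property (OP). A \emph{pattern} on a linear order $I$ is a function $\eta:I\to\{0,1\}$, arbitrary if $P$ is IP and non-decreasing if $P$ is OP. Say that $\phi(\bar x;\bar y)$ \emph{cuts out} $\eta$ on $(\bar a_i:i\in I)$ if for some $\bar b$ and all $i\in I$,
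\[ \models\phi(\bar a_i;\bar b)\iff \eta(i)=1. \]
Thus $\phi$ has $P$ exactly when it cuts out every pattern on some infinite sequence. By extraction and compactness, this sequence can be taken indiscernible and of any infinite order type. Recall also that $P$ is preserved when the roles of $\bar x$ and $\bar y$ are exchanged.\footnote{For OP, reverse the order. For IP, take a sequence $(\bar a_X:X\subseteq\omega)$ on which every pattern is cut out, and for each $n<\omega$ cut out $\{X:n\in X\}$.}

We will consider sequences of pairs $(\bar a^0_i,\bar a^1_i)$. A pattern $\eta$ on a set $I$ of indices selects one term from each of the corresponding pairs, and we write $\bar a^\eta=(\bar a_i^{\eta(i)}:i\in I)$. Call a set $B$ \emph{blind} if $\bar a^\eta\equiv_B\bar a^\nu$ whenever $\eta$ and $\nu$ are patterns on the same set of indices.

\begin{lemma}\label{lem:pairs}
Let $\phi(\bar x;\bar y)$ be a formula without parameters which has $P$. Then there are a tuple $\bar b$ and a sequence of pairs $(\bar a_i^0,\bar a_i^1:i\in\mathbb Q)$, indiscernible over $\bar b$, such that $\emptyset$ is blind and $\bar b$ is not.
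\end{lemma}
\begin{proof}
Order the set $\omega\times\{0,1\}$ by
\begin{align*}
&(0,0)<(0,1)<(1,0)<(1,1)<\cdots &&\text{if $P$ is IP,}\\
&(0,0)<(1,0)<\cdots<(0,1)<(1,1)<\cdots &&\text{if $P$ is OP.}
\end{align*}
Take an indiscernible sequence $(\bar a_i^t:(i,t)\in\omega\times\{0,1\})$ on which $\phi$ cuts out every pattern. Since $(i,t)\mapsto t$ is a pattern, there is $\bar b$ such that $\phi(\bar a_i^1;\bar b)\wedge\neg\phi(\bar a_i^0;\bar b)$ holds for all $i$. Moreover $\emptyset$ is blind, because $i\mapsto(i,\eta(i))$ is increasing for every pattern $\eta$.

Now extract from $(\bar a_i^0,\bar a_i^1:i<\omega)$ a $\bar b$-indiscernible sequence of pairs indexed by $\mathbb Q$. The two properties just noted are preserved, as each says that certain formulas over $\bar b$ hold of all increasing tuples of pairs. The first of them shows that $\bar b$ is not blind.
\end{proof}

\begin{lemma}\label{lem:single}
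If a formula $\phi(\bar x;\bar y)$ with parameters has $P$, then so does some formula $\psi(\bar x;y)$ with parameters, where $\bar x$ is unchanged and $y$ is a single variable.
\end{lemma}
\begin{proof}
Name the parameters of $\phi$ by constants and apply Lemma \ref{lem:pairs}. Adding the coordinates of $\bar b$ to $\emptyset$ one at a time, we reach a set $B\subseteq\bar b$ and a single element $b\in\bar b$ such that $B$ is blind and $Bb$ is not. So there are a formula $\theta$ over $B$ and a pattern $\eta$ on a finite set of indices, which by indiscernibility we may take to be $\{1,\ldots,n\}$, such that
\[ \models\theta(\bar a_1^{\eta(1)},\ldots,\bar a_n^{\eta(n)};b)\wedge\neg\theta(\bar a_1^0,\ldots,\bar a_n^0;b). \]
For this $\theta$, choose such an $\eta$ with as few $1$'s as possible, and let $k$ be the position of its first $1$. Put
\[ \psi(\bar x;y)=\theta(\bar a_1^{\eta(1)},\ldots,\bar a_{k-1}^{\eta(k-1)},\bar x,\bar a_{k+1}^{\eta(k+1)},\ldots,\bar a_n^{\eta(n)};y). \]
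Then $\psi(\bar a_k^1;b)$ holds, while $\psi(\bar a_k^0;b)$ fails by minimality, since changing the first $1$ of a pattern to $0$ gives a pattern. Let $J$ be the interval $(k-1,k+1)$ of $\mathbb Q$. As the pairs are indiscernible over $Bb$,
\begin{equation}\tag{$*$}
\models\psi(\bar a_i^1;b)\wedge\neg\psi(\bar a_i^0;b)\qquad\text{for all }i\in J.
\end{equation}

Every pattern on $J$, extended by the values $\eta(j)$ for $j\neq k$, is still a pattern: in the case of OP, these values are $0$ to the left of $J$ and $1$ to its right. Since $B$ is blind, it follows that the sequences $\bar a^\nu$, for $\nu$ a pattern on $J$, all have the same type over $B\cup\{\bar a_j^{\eta(j)}:j\neq k\}$, that is, over the parameters of $\psi$. By $(*)$, $\psi$ cuts out $\nu$ on $\bar a^\nu$. Hence it also cuts out $\nu$ on $(\bar a_i^0:i\in J)$. As $\nu$ is arbitrary, $\psi$ has $P$.
\end{proof}

The Theorem follows. If some formula has $P$, apply Lemma \ref{lem:single}, exchange the two sides, and apply it again. The result is a formula with parameters in two single variables which has $P$. Conversely, if $\phi(x;y,\bar c)$ has $P$, then so does the parameter-free formula $\phi(x;y\bar z)$. \qed

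\begin{rem}
Shelah's one-variable theorems were not used, and they follow from Lemma \ref{lem:single} by moving the parameters of $\psi$ into $\bar x$.
\end{rem}

\begin{rem}
The individual devices above have precedents. Changing one entry at a time until a formula changes its truth value, and then letting that entry vary over an interval, goes back to Shelah's proof that an unstable theory has IP or the strict order property \cite{shelah}. It is also the mechanism of \cite{scow} and \cite{simon}, and for OP our argument is a rearrangement of Simon's. Adding the coordinates of $\bar b$ one at a time comes from the usual proof of the one-variable theorem for NIP \cite[Chapter 2]{guide}. Extracting indiscernibles from the consecutive pairs of an alternating sequence is done, for instance, in \cite{cs}, and Lemma \ref{lem:pairs} for IP is close to the case $n=1$ of the criterion for $n$-dependence in \cite[Section 6]{cpt} (see also \cite[Section 2]{ch}). The simplification comes from noticing that one tuple $\bar b$ and one sequence of pairs are enough to keep $\bar x$ fixed in Lemma \ref{lem:single}. This removes the graph-indexed family, the induction with its two cases, and the need for separate arguments for NIP and stability.
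\end{rem}

\begin{thebibliography}{CPT19}

\bibitem[CH21]{ch}
Artem Chernikov and Nadja Hempel.
\newblock On $n$-dependent groups and fields II. With an appendix by Martin Bays.
\newblock {\em Forum of Mathematics, Sigma}, 9:e38, 2021.

\bibitem[CPT19]{cpt}
Artem Chernikov, Daniel Palac\'in, and Kota Takeuchi.
\newblock On $n$-dependence.
\newblock {\em Notre Dame Journal of Formal Logic}, 60(2):195--214, 2019.

\bibitem[CS09]{cs}
Artem Chernikov and Pierre Simon.
\newblock Naming an indiscernible sequence in NIP theories.
\newblock arXiv:0906.2708, 2009.

\bibitem[Sco12]{scow}
Lynn Scow.
\newblock Characterization of NIP theories by ordered graph-indiscernibles.
\newblock {\em Annals of Pure and Applied Logic}, 163(11):1624--1641, 2012.

\bibitem[She90]{shelah}
Saharon Shelah.
\newblock {\em Classification Theory and the Number of Non-Isomorphic Models}.
\newblock North-Holland, second edition, 1990.

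\bibitem[Sim15]{guide}
Pierre Simon.
\newblock {\em A Guide to NIP Theories}.
\newblock Lecture Notes in Logic 44. Cambridge University Press, 2015.

\bibitem[Sim21]{simon}
Pierre Simon.
\newblock A note on NIP and stability in one variable.
\newblock arXiv:2103.15799, 2021.

\bibitem[TZ12]{tz}
Katrin Tent and Martin Ziegler.
\newblock {\em A Course in Model Theory}.
\newblock Lecture Notes in Logic 40. Cambridge University Press, 2012.

\end{thebibliography}

\end{document}
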